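\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
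\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\sep}{\mathrm{sep}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[Adelic images in large rank]{Adelic Galois representations of random Drinfeld modules of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a prime power, let $d\geq2$, and put $A=\F_q[T]$. We consider Drinfeld modules $\phi_T=T+g_1\tau+\cdots+g_r\tau^r$ whose coefficients $g_i\in A$ have degree at most $d$, and we let the rank $r$ tend to infinity. We prove that the adelic Galois image contains $\SL_r(\widehat A)$ with probability tending to $(q^d-q)/(q^d-1)$. When $g_r=1$, this is also the limiting probability that the adelic representation is surjective. Moreover, for almost all of these modules, the exceptional primes are exactly those at which $\phi$ has a nonzero submodule consisting of constants. This gives an analogue, for bounded height and growing rank, of the theorems of Duke and Jones on elliptic curves. In this regime, earlier work of Bary-Soroker, Entin and McKemmie treats the $T$-torsion.
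\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $q$ be a power of a prime $p$, and write $A=\F_q[T]$, $F=\F_q(T)$ and $G_F=\Gal(F^{\sep}/F)$. An additive polynomial
\begin{equation}\label{eq:module}
 \phi_T=T+g_1\tau+\cdots+g_r\tau^r,\qquad g_i\in A,\quad g_r\neq0,
\end{equation}
where $\tau(x)=x^q$, defines a Drinfeld module $\phi$ of rank $r$. The Galois groups of all its division polynomials are recorded by one representation
\[
 \widehat\rho_\phi:G_F\longrightarrow\GL_r(\widehat A)=\prod_\lambda\GL_r(A_\lambda),
\]
where $\lambda$ runs over the nonzero primes of $A$. We call $\lambda$ \emph{exceptional} for $\phi$ if the image in $\GL_r(A_\lambda)$ does not contain $\SL_r(A_\lambda)$. By the open image theorem of Pink and R\"utsche \cite{PR}, a module without extra endomorphisms has finitely many exceptional primes. One would like to know what they are for a random module.

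As for random polynomials, there are two ways to make this question precise. In the \emph{large box model}, the rank is fixed and the coefficients grow. The prototype is Duke's theorem that almost all elliptic curves over $\mathbb Q$ have no exceptional prime \cite{Duke}, which Jones \cite{Jones} refined to a determination of the adelic image. For Drinfeld modules, Zywina \cite{Zyw25} treated rank $2$. For odd $q$ and each fixed $r\geq3$, Ray \cite{Ray} showed that the image contains $\SL_r(\widehat A)$ for a set of coefficients of density one.

In the \emph{small box model}, the coefficients stay in a fixed finite set and their number grows. For integer polynomials this model is studied in \cite{BV,BKK}. Bary-Soroker, Entin and McKemmie \cite{BEM} considered monic additive polynomials over $F$ of large degree and bounded height. They showed that the Galois group is almost surely large, and gave a criterion for it to contain $\SL_r(\F_q)$. Their results describe the action of $G_F$ on the $T$-torsion of \eqref{eq:module} when $g_r=1$.

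The purpose of this paper is to treat the adelic representation in the small box model. The large box arguments do not apply here. They use Hilbert irreducibility at the primes of small degree, which requires coefficients that are large in terms of $r$. They also use suitable primes of bad reduction, and a module with $g_r=1$ has no bad primes at all. Nor is it enough to treat each $\lambda$ separately. There are infinitely many primes to control, and the effective bounds for the reducible ones \cite{Chen} grow with the rank.

\subsection{The main results}
Let $A_{\leq d}$ be the set of polynomials of degree at most $d$, including $0$. We fix an arbitrary prime power $q$, an integer $d\geq2$, and a nonzero $\Delta\in A_{\leq d}$. Let $\cB_r$ be the set of modules \eqref{eq:module} with
\[
 g_1,\ldots,g_{r-1}\in A_{\leq d}\quad\text{and}\quad g_r=\Delta,
\]
and let $\Pr$ be the uniform probability on $\cB_r$. Implied constants depend only on $q$ and $d$, so one may also average over $\Delta$. Put $\delta=1/(8d+8)$.

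There is an elementary source of exceptional primes. View $F^{\sep}$ as an $A$-module through $\phi$, and let $C_\phi$ be the largest $A$-submodule contained in $\Fbar$. This is a finite module on which $G_F$ acts through an abelian group. It can be found by computing one greatest common divisor (Lemma~\ref{lem:constants}). Our first result says that, almost surely, nothing else goes wrong.

\begin{lthm}\label{thm:A}
With probability $1-O(r^{-\delta})$, a module $\phi\in\cB_r$ has the following properties:
\begin{enumerate}
\item a prime $\lambda$ is exceptional if and only if $C_\phi[\lambda]\neq0$;
\item the image of $G_F$ in $\prod_{\lambda}\GL_r(A_\lambda)$ contains $\prod_{\lambda}\SL_r(A_\lambda)$, where both products run over all primes with $C_\phi[\lambda]=0$.
\end{enumerate}
\end{lthm}

In contrast with the large box model, the obstruction survives in the limit.

\begin{lthm}\label{thm:B}
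As $r\to\infty$,
\[
 \Pr\bigl(\widehat\rho_\phi(G_F)\supseteq\SL_r(\widehat A)\bigr)
 =\frac{q^d-q}{q^d-1}+O(r^{-\delta}).
\]
If $\Delta=1$, the same formula holds for the probability that $\widehat\rho_\phi(G_F)=\GL_r(\widehat A)$.
\end{lthm}

For example, take $q=d=2$ and $\Delta=1$. For asymptotically two thirds of the modules, the polynomial $\phi_a(x)$ has Galois group $\GL_r(A/(a))$ for every nonconstant $a\in A$.

\subsection{Method of proof}
Each step has to work for all $\lambda$ at once. We therefore isolate conditions on the coefficients that do not mention $\lambda$ (Definition~\ref{def:admissible}). All probabilistic estimates are postponed to Section~\ref{sec:density}.

The first step takes place at infinity, where the period lattice governs all the torsion. We find a subgroup $U$ of wild inertia that moves vectors only within a subspace of dimension $O(\log r)$, but whose fixed space has codimension at least $\sqrt r$ (Proposition~\ref{prop:U}). We detect wild ramification by producing an element whose valuation has $p$ in its denominator. This device is used at finite primes of bad reduction in \cite{Zyw11} and \cite[Section~3]{Ray}.

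Next, an invariant subspace of $\phi[\lambda]$ gives a factorization of a Mahler operator of order $r$ whose coefficients have degree at most $d$. A height inequality shows that either the right factor has constant coefficients or the left factor has very small order (Proposition~\ref{prop:height}). Degree bounds of a similar kind for rational solutions of Mahler equations appear in \cite{CDDM}. The first alternative accounts for $C_\phi$, and for $\lambda=(T)$ it is the obstruction found in \cite{BEM}. The second is incompatible with a random sequence of coefficients.

We then identify the residual image by a theorem of Guralnick and Saxl \cite{GS}. This is the only place where the classification of finite simple groups enters. The passage to the $\lambda$-adic and adelic images follows the usual pattern of \cite{PR,Ribet}. The arithmetic input it requires comes from Frobenius elements at the primes $T$ and $T-1$.

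\section{Basic notions}\label{sec:basic}

We refer to \cite{Pap} for the general theory of Drinfeld modules. We identify a prime $\lambda$ with its monic generator and put $k_\lambda=A/\lambda$. Let $k$ be an algebraic closure of $\F_q$. It serves as a coefficient field, and we distinguish it from the subfield $\Fbar$ of $F^{\sep}$. For $t\in k$, set
\[
 V_t=\ker\bigl(\phi_T\otimes1-1\otimes t\bigr)\subseteq F^{\sep}\otimes_{\F_q}k.
\]
If $\lambda$ is the minimal polynomial of $t$, we identify $k_\lambda$ with $\F_q(t)$. Then $V_t\simeq\phi[\lambda]\otimes_{k_\lambda}k$ is a representation of $G_F$ of dimension $r$. For a representation $V$ over $k$ and $\alpha\in\Aut(k)$, we write $V^\alpha$ for the representation obtained by applying $\alpha$ to matrix entries. If a group $U$ acts on $V$, then $[V,U]$ denotes the span of the vectors $uv-v$.

Put $g_0=T$ and write $g_i=\sum_jg_{ij}T^j$. Define polynomials in $\F_q[X]$ by
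\[
 G_j(X)=\sum_{i=0}^rg_{ij}X^i\quad(0\leq j\leq d),\qquad
 E_c(X)=\sum_{i=0}^rg_i(c)X^i\quad(c=0,1).
\]
Thus $E_0=G_0$ and
\begin{equation}\label{eq:expansion}
 \phi_T=\sum_{j=0}^dT^jG_j(\tau).
\end{equation}
We have $G_1(0)=1$, and $G_j(0)=0$ for $j\neq1$. We write $\ord$ for the order of vanishing at $X=0$.

For a nonzero $H\in\F_q[X]$, there is an isomorphism
\begin{equation}\label{eq:kernel}
 \ker\bigl(H(\tau):\Fbar\to\Fbar\bigr)\simeq\F_q[X,X^{-1}]/(H)
\end{equation}
under which $\tau$ corresponds to $X$. Indeed, both sides have $q^{\deg H-\ord H}$ elements, and the same count for the irreducible factors of $H$ shows that the left side is a cyclic module.

\begin{lemma}\label{lem:constants}
Let $H=\gcd(G_1,\ldots,G_d)$. Then $C_\phi=\ker H(\tau)$. If $t\in k$ is a root of $\lambda$, then $C_\phi[\lambda]=0$ if and only if
\begin{equation}\label{eq:unobstructed}
 \gcd(G_0-t,G_1,\ldots,G_d)=1\quad\text{in }k[X].
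\end{equation}
If $r\geq2$ and $C_\phi[\lambda]\neq0$, then $\lambda$ is exceptional.
\end{lemma}

\begin{proof}
Let $x\in\Fbar$. By \eqref{eq:expansion}, we have $\phi_T(x)\in\Fbar$ exactly when $G_j(\tau)x=0$ for all $j\geq1$. In that case $\phi_T(x)=G_0(\tau)x$. Since $G_0(\tau)$ preserves $\ker H(\tau)$, the first assertion follows.

As $H(0)\neq0$, we get $C_\phi\simeq\F_q[X]/(H)$, with $T$ acting as $G_0$. Hence $C_\phi[\lambda]\neq0$ if and only if $H$ and $\lambda(G_0)$ have a common root. The roots of $\lambda$ are conjugate over $\F_q$, so this gives the second assertion.

Finally, $C_\phi[\lambda]$ is a $G_F$-stable subspace of $\phi[\lambda]$ with abelian action. A group containing $\SL_r(k_\lambda)$ has no nonzero subspace of this kind.
\end{proof}

From now on, put
\[
 B=\lfloor\delta\log_qr\rfloor\quad\text{and}\quad N=B!\,q^B\prod_{i=1}^B(q^i-1).
\]
We assume that $r$ is large in terms of $q$ and $d$. In particular,
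\begin{equation}\label{eq:large}
 d(d+1)\leq2B<\sqrt r\quad\text{and}\quad q^{r/2-1}>dr.
\end{equation}

\begin{definition}\label{def:admissible}
A module $\phi\in\cB_r$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item\label{A1} The polynomials $G_d$, $E_0$ and $E_1$ have degree at least $r-B$, and $\ord G_d$ and $\ord G_0$ are at most $B$.
\item\label{A2} For all $u,u'\in A_{\leq d}$, the sequence $g_1,\ldots,g_{r-1}$ contains a block consisting of $2B$ zeros, followed by $u,u'$, followed by $2B$ zeros. If $i$ is the position of $u$ in such a block, we say that $(u,u')$ is \emph{isolated at $i$}.
\item\label{A3} The polynomial $G_d$ has an irreducible factor $\Pi$ of degree at least $\sqrt r$ such that every root $\theta\in k$ of $\Pi$ satisfies:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\theta$ is a simple root of $G_d$, and $G_{d-1}(\theta)\neq0$;
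\item $\theta^N\neq\theta'^N$ for every root $\theta'\neq\theta$ of $G_d$;
\item $\theta^{-N}\neq\theta'^{Np^i}$ for every root $\theta'$ of $G_d$ and every $i\geq0$.
\end{enumerate}
\end{enumerate}
\end{definition}

Note that (c) implies $\theta^N\neq1$. Until the end of Section~\ref{sec:independence}, we assume that $\phi$ is admissible. Condition \ref{A2} will be used through the following observation.

\begin{lemma}\label{lem:local}
Let $f_\nu=\sum_if_{\nu,i}X^i$ be finitely many polynomials in $k[X]$ such that $f_{\nu,i}=0$ whenever $1\leq i<r$ and $g_i=0$. Suppose that polynomials $a_\nu\in k[X]$ and the sum $\sum_\nu a_\nu f_\nu$ all have degree at most $2B$. If some pair is isolated at $i$, then
\[
 \sum_\nu a_\nu\cdot(f_{\nu,i}+f_{\nu,i+1}X)=0.
\]
\end{lemma}

\begin{proof}
The terms of $\sum_\nu a_\nu f_\nu$ of degrees $i,\ldots,i+2B+1$ involve only the coefficients $f_{\nu,j}$ with $i-2B\leq j\leq i+2B+1$. These terms therefore add up to $X^i$ times the displayed expression. They vanish because $i>2B$.
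\end{proof}

\section{Periods and wild inertia at infinity}\label{sec:infinity}

Let $F_\infty=\F_q((1/T))$, with $|T|=q$. Fix an embedding $F^{\sep}\subset F_\infty^{\sep}$. Let $P_\infty$ be the wild inertia subgroup of $G_{F_\infty}$, and let $\Fr\in G_{F_\infty}$ induce $x\mapsto x^q$ on the residue field.

By analytic uniformization \cite[Chapter~5]{Pap}, the module $\phi$ has a Galois stable period lattice $\Lambda\subset F_\infty^{\sep}$, which is free of rank $r$ over $A$. Its exponential is
\[
 e(z)=z\prod_{0\neq\omega\in\Lambda}(1-z/\omega).
\]
For $0\neq a\in A$, the map $\omega\mapsto e(\omega/a)$ induces a $G_{F_\infty}$-equivariant isomorphism $\Lambda/a\Lambda\simeq\phi[a]$. The group $G_{F_\infty}$ acts on $\Lambda$ by isometries and through a finite quotient. Choose a successive minimum basis $\omega_1,\ldots,\omega_r$, so that
\[
 \Bigl|\sum_ia_i\omega_i\Bigr|=\max_i|a_i\omega_i|\qquad(a_i\in F_\infty).
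\]
Suppose that $z=\sum_ia_i\omega_i$ with all $|a_i|<1$. Then $|z-\omega|=\max(|z|,|\omega|)$ for every $\omega\in\Lambda$. Hence
\begin{equation}\label{eq:eta}
 |e(z)|=\eta(|z|),\quad\text{where}\quad
 \eta(s)=s\prod_{0<|\omega|<s}\frac{s}{|\omega|}.
\end{equation}
The function $\eta$ is an increasing bijection of $[0,\infty)$. Define $R$ by $\eta(R/q)=1$.

Let $\Lambda_1$ and $\Lambda_2$ be the submodules generated by the periods with $|\omega|<R$ and with $|\omega|\leq R$, respectively. They are Galois stable, and each is spanned by the $\omega_i$ satisfying the same inequality. Let $M\subset\Lambda_2/\Lambda_1$ be the image of $\{\omega\in\Lambda:|\omega|\leq R\}$. It is Galois stable, the $\omega_i$ with $|\omega_i|=R$ give an $\F_q$-basis of it, and $\Lambda_2/\Lambda_1=A\otimes_{\F_q}M$. The next lemma is an instance of the comparison between periods and $T$-torsion used in \cite{Gek19}.

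\begin{lemma}\label{lem:filtration}
The modules $\Lambda_1$ and $\Lambda/\Lambda_2$ have rank at most $B$. Sending $\omega_i$ to the residue of $e(\omega_i/T)$ identifies $M$ with $\ker G_d(\tau)\subset\Fbar$. In particular, inertia acts trivially on $M$, and the eigenvalues of $\Fr$ on $M$ are the nonzero roots of $G_d$, with their multiplicities.
\end{lemma}

\begin{proof}
The polynomial $T^{-d}\phi_T(x)$ is integral at infinity, with reduction $G_d(\tau)x$. Thus the points of $\phi[T]$ with $|x|\leq1$ form a space of dimension $\deg G_d$, and those with $|x|<1$ form a space of dimension $\ord G_d$. Reduction identifies the quotient with $\ker G_d(\tau)$. By \eqref{eq:eta}, the two spaces correspond to $\Lambda_2/T\Lambda_2$ and $\Lambda_1/T\Lambda_1$. The lemma now follows from \ref{A1} and \eqref{eq:kernel}.
\end{proof}

Let $V_t^1\subseteq V_t^2\subseteq V_t$ be the filtration induced by $\Lambda_1\subseteq\Lambda_2\subseteq\Lambda$. Then $V_t^2/V_t^1=k\otimes_{\F_q}M$.

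\begin{lemma}\label{lem:wild}
If $y\in V_t^2$ is fixed by $P_\infty$, then $G_{d-1}(\Fr)$ kills the image of $y$ in $V_t^2/V_t^1$.
\end{lemma}

\begin{proof}
Taking invariants commutes with extension of scalars. So it is enough to treat a $P_\infty$-fixed class $y\in\Lambda_2/\lambda\Lambda_2$, where $\lambda(t)=0$. Let $\overline y\in k_\lambda\otimes M$ be its image. Put $n=\deg\lambda$, and represent $y$ by $\sum_ia_i\omega_i\in\Lambda_2$ with $\deg a_i<n$. The corresponding torsion point
\[
 x=e\Bigl(\sum_i\frac{a_i}{\lambda}\,\omega_i\Bigr)
\]
lies in a tame extension of $F_\infty$. By \eqref{eq:eta} we have $|x|\leq1$. The same argument for $Ty$ gives $|\phi_T(x)|\leq1$.

Let $\ell:k_\lambda\to\F_q$ extract the coefficient of $T^{n-1}$ from the representative of degree less than $n$. Then $|a_i/\lambda-\ell(a_i)/T|\leq q^{-2}$. So \eqref{eq:eta} shows that the residue of $x$ is
\[
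 \overline x=(\ell\otimes1)(\overline y)\in M\subset\Fbar.
\]
Dividing \eqref{eq:expansion} by $T^d$ and using $d\geq2$, we obtain
\[
 \bigl|G_d(\tau)x+T^{-1}G_{d-1}(\tau)x\bigr|\leq q^{-2}.
\]
Suppose that $G_{d-1}(\tau)\overline x\neq0$. Then $G_d(\tau)x$ has valuation exactly $1$. Since $G_d(0)=0$, we have $G_d(\tau)x=w^q$ for some $w\in\F_q[x]$. The element $w$ has valuation $1/q$, which is impossible in a tame extension. Hence $G_{d-1}(\tau)\overline x=0$.

Apply this to $ay$ for every $a\in k_\lambda$. The functionals $b\mapsto\ell(ab)$ exhaust the $\F_q$-dual of $k_\lambda$. Therefore $G_{d-1}(\Fr)\overline y=0$.
\end{proof}

Set
\[
 U=\{\sigma\in P_\infty:\sigma\text{ acts trivially on }\Lambda/\Lambda_1\}
 \quad\text{and}\quad\gamma=\Fr^N.
\]
The group $U$ is normal in $G_{F_\infty}$. Neither $U$ nor $\gamma$ depends on $t$.

\begin{proposition}\label{prop:U}
For every $t\in k$, the following hold:
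\begin{enumerate}
\item $\dim[V_t,U]\leq B$, and $\gamma$ acts trivially on $[V_t,U]$;
\item $\gamma$ has an eigenvalue of algebraic multiplicity one on $V_t$;
\item the fixed space $V_t^U$ has codimension at least $\sqrt r$.
\end{enumerate}
\end{proposition}

\begin{proof}
An element of finite order in $\GL_b(A)$ has its characteristic polynomial in $\F_q[X]$. If $b\leq B$, its $\prod_{i\leq B}(q^i-1)$-th power is therefore unipotent, and its $N$-th power is trivial. So $\gamma$ acts trivially on $\Lambda_1$ and on $\Lambda/\Lambda_2$. Since $[V_t,U]\subseteq V_t^1$, this proves (i).

Let $\theta$ be a root of the polynomial $\Pi$ in \ref{A3}, and put $\mu=\theta^N$. By Lemma~\ref{lem:filtration} and \ref{A3}, we have $\mu\neq1$, and $\mu$ is a simple eigenvalue of $\gamma$ on $V_t$. This proves (ii).

Let $y$ be an eigenvector for $\mu$. Then $y\in V_t^2\setminus V_t^1$ and $\Fr y=\theta y$. Since $G_{d-1}(\theta)\neq0$, Lemma~\ref{lem:wild} shows that $P_\infty$ does not fix $y$. We claim that $U$ does not fix $y$ either.

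Suppose that it does. For $\sigma\in P_\infty$, put $c(\sigma)=\sigma y-y\in V_t^1$. As $\gamma$ is trivial on $V_t^1$,
\begin{equation}\label{eq:cocycle}
 c(\gamma\sigma\gamma^{-1})=\mu^{-1}c(\sigma).
\end{equation}
Let $P_1\subseteq P_\infty$ be the subgroup acting trivially on $\Lambda_1$ and on $\Lambda/\Lambda_2$. The restriction of $c$ to $P_1$ is a homomorphism. So is
\[
 \beta:P_1\longrightarrow\Hom_A(\Lambda/\Lambda_2,\Lambda_2/\Lambda_1),\qquad
 \sigma\longmapsto\sigma-1.
\]
We have $\ker\beta\subseteq U$ and $\beta(\gamma\sigma\gamma^{-1})=\gamma\circ\beta(\sigma)$.

Let $f=\sum_if_iX^i$, with $f_i\in\{0,\ldots,p-1\}$, be the minimal polynomial over $\F_p$ of $\gamma$ acting on $M$. Its roots have the form $\theta'^{Np^i}$ with $G_d(\theta')=0$. Hence $f(\mu^{-1})\neq0$ by \ref{A3}(c). For $\sigma\in P_1$, the element
\[
 \sigma'=\prod_i(\gamma^i\sigma\gamma^{-i})^{f_i}
\]
satisfies $\beta(\sigma')=f(\gamma)\circ\beta(\sigma)=0$, and so lies in $U$. Thus $0=c(\sigma')=f(\mu^{-1})c(\sigma)$. It follows that $P_1$ fixes $y$.

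Now let $\sigma\in P_\infty$ be arbitrary. Then $\sigma^{-1}\gamma\sigma\gamma^{-1}\in P_1$, so $c(\gamma\sigma\gamma^{-1})=c(\sigma)$. Since $\mu\neq1$, equation \eqref{eq:cocycle} gives $c(\sigma)=0$. Thus $P_\infty$ fixes $y$, and this contradiction proves the claim.

The subspace $V_t^U$ is $\gamma$-stable. By the claim, each of the $\deg\Pi$ distinct numbers $\theta^N$ is an eigenvalue of $\gamma$ on $V_t/V_t^U$. This proves (iii).
\end{proof}

\begin{corollary}\label{cor:dual}
There are no $t,t'\in k$, $\alpha\in\Aut(k)$ and continuous character $\chi:G_F\to k^\times$ such that $V_t^\alpha\simeq V_{t'}^*\otimes\chi$.
\end{corollary}

\begin{proof}
The character $\chi$ is trivial on the pro-$p$ group $U$. We have $\dim[V_t^\alpha,U]\leq B$. On the other hand, $[V_{t'}^*,U]$ is the annihilator of $V_{t'}^U$, so it has dimension at least $\sqrt r>B$.
\end{proof}

\section{Frobenius polynomials and twists}\label{sec:frobenius}

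For $c=0,1$, choose a place of $F^{\sep}$ above $T-c$. Let $\sigma_c$ be an element of its decomposition group inducing $x\mapsto x^q$ on the residue field. We do not assume that $\phi$ has good reduction at $T-c$.

\begin{lemma}\label{lem:frobenius}
Let $a\in A$ be nonconstant, and let $X$ act on $\phi[a]$ as $\sigma_c$. Then
\[
 (A/(a))[X,X^{-1}]/(E_c(X)-T)
\]
is a subquotient of $\phi[a]$. It is a submodule if $a(c)\neq0$.
\end{lemma}

\begin{proof}
The polynomial $\phi_a$ is integral at $T-c$, and its reduction $a(E_c(\tau))$ is nonzero. Its integral roots therefore map onto the roots of the reduction. This map is bijective if $a(c)\neq0$, since the reduction is then separable. Now apply \eqref{eq:kernel}, noting that $T$ acts on the reduction as $E_c(\tau)$.
\end{proof}

\begin{proposition}\label{prop:twist}
Suppose that $V_t^\alpha\simeq V_{t'}\otimes\chi$ for some $t,t'\in k$, $\alpha\in\Aut(k)$ and character $\chi$ of $G_F$. Then $\alpha$ fixes $\F_q$ pointwise and $\alpha(t)=t'$.
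\end{proposition}

\begin{proof}
Let $f_t$ be the characteristic polynomial of $\sigma_0$ on $V_t$. By Lemma~\ref{lem:frobenius} and \ref{A1}, the polynomial $G_0-t$ divides $X^Bf_t$, and the quotient has degree at most $2B$. The same holds for $t'$. With $\kappa=\chi(\sigma_0)$, the hypothesis gives $f_{t'}(X)=\kappa^{-r}f_t^\alpha(\kappa X)$. Hence
\[
 a(X)\bigl(G_0(X)-t'\bigr)=a'(X)\bigl(G_0^\alpha(\kappa X)-\alpha(t)\bigr)
\]
for some nonzero $a,a'\in k[X]$ of degree at most $2B$.

Let $(1,0)$ be isolated at $i$. Lemma~\ref{lem:local} gives $a=\kappa^ia'$, so that
\[
 \kappa^i\bigl(G_0(X)-t'\bigr)=G_0^\alpha(\kappa X)-\alpha(t).
\]
By \ref{A2}, the polynomial $G_0$ has two consecutive coefficients equal to $1$. Comparing them gives $\kappa=1$. As $G_0(0)=0$, it follows that $\alpha(t)=t'$ and $G_0^\alpha=G_0$. Every element of $\F_q$ is a coefficient of $G_0$, again by \ref{A2}. So $\alpha$ fixes $\F_q$.
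\end{proof}

\section{Heights and irreducibility}\label{sec:heights}

Let $K/F$ be a finite separable extension with field of constants $\F_q$. Then $\cK=K\otimes_{\F_q}k$ is a function field over $k$. The map $x\otimes c\mapsto x^q\otimes c$ defines an endomorphism of the ring $S=F^{\sep}\otimes_{\F_q}k$, which we denote by $x\mapsto x^{(1)}$. It restricts to a $k$-linear endomorphism of $\cK$ of degree $q$.

Let $\cK\{\tau\}$ be the twisted polynomial ring with $\tau x=x^{(1)}\tau$. It acts on $S$. It has right division with remainder, so its left ideals are principal. The subring $k[\tau]$ is commutative. For $K=F$, the elements of $\cK\{\tau\}$ are the Mahler operators for the substitution $T\mapsto T^q$.

The height of a nonzero vector $x=(x_i)$ over $\cK$ is
\[
 h(x)=\sum_v\max_i\bigl(-v(x_i)\bigr),
\]
where $v$ runs over the normalized valuations of $\cK/k$. This is a nonnegative integer which is unchanged by scaling. It vanishes exactly when $x$ is proportional to a vector over $k$. We view elements of $\cK\{\tau\}$ as vectors in the basis $1,\tau,\tau^2,\ldots$. The height of a nonzero finite-dimensional subspace $Y$ is the height of its Pl\"ucker vector. We use three properties:
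\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item\label{H1} $h(Y+\cK x)\leq h(Y)+h(x)$;
\item\label{H2} the span of $\tau Y$ has height $q\,h(Y)$;
\item\label{H3} if $Y'\neq0$ is the intersection of $Y$ with a coordinate hyperplane, then $h(Y')\leq h(Y)$.
\end{enumerate}
The first is the ultrametric inequality. The second holds because $x\mapsto x^{(1)}$ has degree $q$. For the third, if $Y'\neq Y$, then the Pl\"ucker vector of $Y'$ is proportional to a subvector of that of $Y$, apart from zero entries.

\begin{proposition}\label{prop:height}
Suppose that $t$ satisfies \eqref{eq:unobstructed}, and let $0\neq W\subsetneq V_t$ be stable under $G_K$. Then $\phi_T-t=LD$ in $\cK\{\tau\}$, where $\ell=\deg_\tau L\geq r-\dim W$, $h(D)\geq1$, and
\begin{equation}\label{eq:height}
 (q-1)q^{\ell-1}h(D)\leq d\,[K:F].
\end{equation}
\end{proposition}

\begin{proof}
By Galois descent for $F^{\sep}/K$, the $\cK$-vector space $\Hom_k(W,S)^{G_K}$ has dimension $\dim W$. Restricting operators to $W$ gives a $\cK$-linear map from $\cK\{\tau\}$ to this space. Its kernel is a left ideal, generated by a monic $D$ with $1\leq\deg_\tau D\leq\dim W$. The operator $\Phi=\phi_T-t$ kills $W$, so $\Phi=LD$ with $\ell\geq r-\dim W$. The constant coefficient of $D$ is nonzero, since that of $\Phi$ is $T-t$.

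Suppose that $h(D)=0$, so that $D\in k[\tau]$. Let $R_0,\ldots,R_d$ be the remainders of $G_0-t,G_1,\ldots,G_d$ on division by $D$. Then $\sum_jT^jR_j(\tau)$ is the remainder of $\Phi$, which is zero. Hence all $R_j$ vanish, contrary to \eqref{eq:unobstructed}. Thus $h(D)\geq1$.

For $i\leq j$, let $Y_{i,j}$ be the $\cK$-span of $\tau^iD,\ldots,\tau^jD$. Since $D$ has a nonzero constant coefficient, $Y_{i+1,j}$ is the intersection of $Y_{i,j}$ with the hyperplane on which the coefficient of $\tau^i$ vanishes. Moreover, $Y_{0,\ell}=Y_{0,\ell-1}+\cK\Phi$. Properties \ref{H2}, \ref{H3} and \ref{H1} give
\[
 q\,h(Y_{0,\ell-1})=h(Y_{1,\ell})\leq h(Y_{0,\ell})\leq h(Y_{0,\ell-1})+h(\Phi).
\]
Repeated use of \ref{H2} and \ref{H3} also gives
\[
 q^{\ell-1}h(D)=h(Y_{\ell-1,\ell-1})\leq h(Y_{0,\ell-1}).
\]
Since $h(\Phi)\leq d\,[K:F]$, these two inequalities prove \eqref{eq:height}.
\end{proof}

\begin{theorem}\label{thm:irreducible}
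If $t$ satisfies \eqref{eq:unobstructed}, then $V_t$ is irreducible.
\end{theorem}

\begin{proof}
Suppose not, and apply Proposition~\ref{prop:height} with $K=F$. Put $h=h(D)$. By \eqref{eq:height}, we have $1\leq\ell\leq d$ and $1\leq h\leq d$. After rescaling $D$ and $L$, we may write
\[
 D=\sum_{j=0}^hT^jH_j(\tau)\quad\text{and}\quad L=\sum_{i=0}^\ell L_i\tau^i,
\]
with $H_j\in k[X]$, $L_i\in k(T)$ and $L_\ell\neq0$. Put $\widetilde G_0=G_0-t$ and $\widetilde G_j=G_j$ for $j\geq1$. The factorization becomes the identity
\begin{equation}\label{eq:factorization}
 \sum_{j=0}^dT^j\widetilde G_j(X)=\sum_{i=0}^\ell\sum_{j=0}^hL_iT^{jq^i}X^iH_j(X)
\end{equation}
in $k(T)[X]$. Applying $k$-linear functionals $k(T)\to k$ to the coefficients, we see that each $\widetilde G_j$ lies in the $k$-span of the polynomials $X^iH_{j'}$ that occur. Thus
\[
 \widetilde G_j=u_j\cdot(H_0,\ldots,H_h)
\]
for vectors $u_j\in k[X]^{h+1}$ whose entries have degree at most $\ell$.

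We claim that there is a nontrivial relation
\begin{equation}\label{eq:relation}
 \sum_{j=0}^da_j\widetilde G_j=0,\qquad\deg a_j\leq\ell(d+1).
\end{equation}
If $h<d$, then $u_0,\ldots,u_d$ are linearly dependent over $k(X)$, and Cramer's rule gives \eqref{eq:relation}.

Suppose that $h=d$. If the $X^iH_j$ were linearly independent over $k$, then comparing coordinates in \eqref{eq:factorization} would show that both $L_\ell$ and $L_\ell T^{dq^\ell}$ are polynomials of degree at most $d$. This is impossible. So there is a nonzero $w\in k[X]^{d+1}$, with entries of degree at most $\ell$, such that $w\cdot(H_0,\ldots,H_d)=0$. Cramer's rule gives a nontrivial relation among $u_0,\ldots,u_d,w$ with coefficients of degree at most $\ell(d+1)$. It involves some $u_j$, since $w\neq0$. This proves the claim.

By \eqref{eq:large}, we may apply Lemma~\ref{lem:local} to \eqref{eq:relation}. Taking an index at which $(T^j,0)$ is isolated, we obtain $a_j=0$ for every $j$. This is a contradiction.
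\end{proof}

\section{Big image at a single prime}\label{sec:image}

\begin{lemma}\label{lem:primitive}
If $t$ satisfies \eqref{eq:unobstructed}, then the image of $G_F$ in $\GL(V_t)$ is primitive and tensor indecomposable.
\end{lemma}

\begin{proof}
Suppose that $G_F$ permutes the summands of a decomposition $V_t=W_1\oplus\cdots\oplus W_m$ with $m\geq2$. By Theorem~\ref{thm:irreducible} it does so transitively. Let $K$ be the fixed field of the stabilizer of $W_1$, so that $[K:F]=m\leq r$. Let $\F_{q^n}$ be its field of constants. If $n=1$, then Proposition~\ref{prop:height} applied to $W_1$ gives $q^{r/2-1}\leq dr$, contrary to \eqref{eq:large}.

Suppose that $n>1$. Group the summands into orbits under the absolute Galois group of $\F_{q^n}(T)$. We obtain $V_t=\bigoplus_{j\in\Z/n\Z}W_j'$, where $U$ preserves each $W_j'$ and $\Fr W_j'=W_{j+1}'$. The spaces $[W_j',U]$ all have the same dimension, which is positive by Proposition~\ref{prop:U}(iii). Part (i) of that proposition gives $n\leq B$, so $n$ divides $N$. Hence $\gamma$ preserves each $W_j'$, and its restrictions to these spaces are conjugate. This contradicts Proposition~\ref{prop:U}(ii). So the image is primitive.

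Now suppose that $V_t=V'\otimes V''$ with $2\leq\dim V'\leq\dim V''$, and that every element of $G_F$ acts in the form $g'\otimes g''$. If $g'$ is not scalar, choose $v\in V'$ with $g'v\notin kv$. Then $g'\otimes g''-1$ is injective on $v\otimes V''$, so its rank is at least $\sqrt r>B$. Hence $U$ acts through $1\otimes\GL(V'')$, and $[V_t,U]=V'\otimes Y$ for some nonzero $Y\subseteq V''$. Since $\gamma=\gamma'\otimes\gamma''$ acts trivially on this space, $\gamma'$ is scalar. Every eigenvalue of $\gamma$ then has multiplicity at least $2$, which again contradicts Proposition~\ref{prop:U}(ii).
\end{proof}

We use the following consequence of \cite[Theorem~7.1]{GS}.

\begin{theorem}[Guralnick--Saxl]\label{thm:GS}
Let $r$ be sufficiently large. Let $H\subset\GL_r(k)$ be a finite subgroup which is irreducible, primitive and tensor indecomposable. Suppose that some nonscalar element of $H$ has an eigenspace of codimension less than $\sqrt r/2$. Then $H$ has an irreducible normal subgroup $H_0$ of one of the following kinds:
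\begin{enumerate}
\item a classical group $\SL$, $\operatorname{SU}$, $\operatorname{Sp}$ or $\Omega$ over a finite subfield of $k$, in its natural representation;
\item an alternating group, acting on its deleted permutation module.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:residual}
If $C_\phi[\lambda]=0$, then the image of $G_F$ in $\GL_r(k_\lambda)$ contains $\SL_r(k_\lambda)$.
\end{proposition}

\begin{proof}
Let $t$ be a root of $\lambda$. By Proposition~\ref{prop:U}, some element of $U$ acts on $V_t$ as a nontrivial unipotent map whose fixed space has codimension at most $B<\sqrt r/2$. By Theorem~\ref{thm:irreducible} and Lemma~\ref{lem:primitive}, we may apply Theorem~\ref{thm:GS}. Let $H_0$ be the resulting normal subgroup.

If $H_0$ is not a special linear group, it preserves a nondegenerate bilinear or Hermitian form. Thus $V_t^\alpha\simeq V_t^*$ as $H_0$-modules for some $\alpha\in\Aut(k)$. By Schur's lemma, the two $G_F$-modules differ by a character. This contradicts Corollary~\ref{cor:dual}.

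Hence $H_0$ is conjugate to $\SL_r(k_0)$ for a finite subfield $k_0\subset k$. Let $\alpha$ be the $|k_0|$-th power map. Schur's lemma gives $V_t^\alpha\simeq V_t\otimes\chi$ for some character $\chi$. Proposition~\ref{prop:twist} shows that $k_0\supseteq\F_q(t)=k_\lambda$. On the other hand, $H_0$ is a perfect subgroup of $\GL_r(k_\lambda)$, so it lies in $\SL_r(k_\lambda)$. Comparing orders gives equality.
\end{proof}

To pass to level $\lambda^2$, we need two facts about a finite field $k_0$ and $r\geq5$. First, the perfect group $\SL_r(k_0)$ has trivial Schur multiplier \cite{St81}. Second, every lift of its natural representation to $k_0[\varepsilon]/(\varepsilon^2)$ is conjugate to the constant lift by a matrix congruent to $1$. This holds because its universal deformation ring is $k_0$, by the main theorem of \cite{Dor}.

\begin{lemma}\label{lem:nonscalar}
If $C_\phi[\lambda]=0$, then the image $H$ of $G_F$ in $\GL_r(A/\lambda^2)$ contains a nonscalar matrix congruent to $1$ modulo $\lambda$.
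\end{lemma}

\begin{proof}
Identify $A/\lambda^2$ with $k_\lambda[\varepsilon]/(\varepsilon^2)$ by $T\mapsto t+\varepsilon$, and suppose that the assertion fails. By Proposition~\ref{prop:residual}, the preimage of $\SL_r(k_\lambda)$ in $H$ is then a central extension of $\SL_r(k_\lambda)$. By the two facts just recalled, we may conjugate $H$ so that the commutator subgroup of this preimage is the group $\SL_r(k_\lambda)$ of constant matrices. This subgroup is normal in $H$.

Write $g\in H$ as $(1+\varepsilon Y)\overline g$, with $\overline g\in\GL_r(k_\lambda)$. Then $1+\varepsilon Y$ normalizes $\SL_r(k_\lambda)$, and hence centralizes it. So $Y$ is a scalar $\kappa$. If $f$ is the characteristic polynomial of $\overline g$, then that of $g$ is
\begin{equation}\label{eq:charpoly}
 f+\varepsilon\kappa(rf-Xf').
\end{equation}

Choose $c\in\{0,1\}$ with $\lambda\neq T-c$, and let $g$ be the image of $\sigma_c$. The submodule of $\phi[\lambda^2]$ given by Lemma~\ref{lem:frobenius} is free over $A/\lambda^2$, and so is a direct summand. The characteristic polynomial of $g$ therefore equals
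\[
 (a_0+\varepsilon a_1)(E_c-t-\varepsilon),
\]
where $a_0,a_1\in k_\lambda[X]$ have degree at most $B$ and $a_0\neq0$. Comparing with \eqref{eq:charpoly}, we get $f=a_0(E_c-t)$ and
\[
 u\cdot XE_c'+w\cdot(E_c-t)=a_0,
\]
where $u=\kappa a_0$ and $w=a_1-\kappa(ra_0-Xa_0')$.

Let $(1,0)$ be isolated at $i$, and let $(1,1)$ be isolated at $j$. Lemma~\ref{lem:local} gives
\[
 iu+w=0\quad\text{and}\quad u\cdot\bigl(j+(j+1)X\bigr)+w\cdot(1+X)=0.
\]
Hence $u\cdot\bigl((j-i)+(j-i+1)X\bigr)=0$. The second factor is nonzero, so $u=w=0$. Thus $a_0=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:adic}
If $C_\phi[\lambda]=0$, then the closure of the commutator subgroup of the image of $G_F$ in $\GL_r(A_\lambda)$ is $\SL_r(A_\lambda)$.
\end{theorem}

\begin{proof}
Call this closure $S_\lambda$. It lies in $\SL_r(A_\lambda)$, and it maps onto $\SL_r(k_\lambda)$ by Proposition~\ref{prop:residual}. For $n\geq1$, let $\mathfrak s_n\subseteq\mathfrak{sl}_r(k_\lambda)$ be the additive group of those $Y$ for which $S_\lambda$ contains a matrix congruent to $1+\lambda^nY$ modulo $\lambda^{n+1}$. It is stable under conjugation by $\SL_r(k_\lambda)$. Since $S_\lambda$ is closed, it suffices to show that $\mathfrak s_n=\mathfrak{sl}_r(k_\lambda)$ for all $n$.

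Let $e_{ij}$ be the matrix units. For $i\neq j$, put
\[
 \partial_{ij}(Y)=(1+e_{ij})Y(1-e_{ij})-Y.
\]
By Lemma~\ref{lem:nonscalar}, the image modulo $\lambda^2$ contains some $1+\lambda Y$ with $Y$ nonscalar. After conjugating within the image, we may assume that $Y_{21}\neq0$. Taking a commutator shows that $\partial_{32}(Y)\in\mathfrak s_1$. This matrix is supported in the third row and the second column, and its $(3,1)$ entry is $Y_{21}$. A direct computation then gives
\[
 \partial_{53}\partial_{14}\partial_{32}(Y)=-Y_{21}e_{54}\in\mathfrak s_1.
\]
The $\SL_r(k_\lambda)$-conjugates of this matrix include all $ae_{ij}$ with $a\neq0$ and $i\neq j$. Applying $\partial_{ji}$ to these yields the diagonal matrices of trace zero as well. So $\mathfrak s_1=\mathfrak{sl}_r(k_\lambda)$.

Finally, $[\mathfrak s_1,\mathfrak s_n]\subseteq\mathfrak s_{n+1}$, and $\mathfrak{sl}_r(k_\lambda)$ is additively generated by brackets. The assertion follows by induction.
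\end{proof}

\section{Independence of the $\lambda$-adic images}\label{sec:independence}

\begin{theorem}\label{thm:adelic}
Let $\phi$ be admissible, and let $\Sigma$ be the set of primes $\lambda$ with $C_\phi[\lambda]=0$. Then the image $G$ of $G_F$ in $\prod_{\lambda\in\Sigma}\GL_r(A_\lambda)$ contains $\prod_{\lambda\in\Sigma}\SL_r(A_\lambda)$.
\end{theorem}

\begin{proof}
Let $G'\subseteq G$ be the closure of the commutator subgroup. By Theorem~\ref{thm:adic}, its projection to each factor is $\SL_r(A_\lambda)$. Let $\lambda\neq\lambda'$ be primes in $\Sigma$, with roots $t$ and $t'$. We claim that $G'$ maps onto $\SL_r(A_\lambda)\times\SL_r(A_{\lambda'})$.

The group $\SL_r(A_\lambda)$ is perfect, and the kernel of its map to $\PSL_r(k_\lambda)$ is prosolvable. So this map is its only finite simple quotient. If the claim fails, Goursat's lemma therefore shows that the image of $G'$ in $\PSL_r(k_\lambda)\times\PSL_r(k_{\lambda'})$ is the graph of an isomorphism $\iota$. In particular $|k_\lambda|=|k_{\lambda'}|$.

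Such an isomorphism is composed of a field isomorphism, a conjugation in $\PGL_r$, and possibly the inverse transpose \cite[Theorem~30]{St68}. It thus extends to $\PGL_r$. The group $G$ normalizes $G'$, and $\PSL_r$ has trivial centralizer in $\PGL_r$. So the image of $G$ in $\PGL_r(k_\lambda)\times\PGL_r(k_{\lambda'})$ lies in the graph of this extension. Consequently
\[
 V_t^\alpha\simeq V_{t'}\otimes\chi\quad\text{or}\quad V_t^\alpha\simeq V_{t'}^*\otimes\chi
\]
for some $\alpha\in\Aut(k)$ and some continuous character $\chi$. Corollary~\ref{cor:dual} excludes the second case. In the first case, Proposition~\ref{prop:twist} shows that $t$ and $t'$ are conjugate over $\F_q$, so that $\lambda=\lambda'$. This proves the claim.

A subgroup of a finite product of finite perfect groups that maps onto each pair of factors is the whole product \cite[Lemma~5.2.2]{Ribet}. Apply this to the groups $\SL_r(A/\lambda^n)$, with $\lambda$ in a finite subset of $\Sigma$. It follows that $G'$ is dense in $\prod_{\lambda\in\Sigma}\SL_r(A_\lambda)$. As $G'$ is closed, the two groups are equal.
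\end{proof}

\section{Divisibility conditions and density estimates}\label{sec:density}

We now choose $\phi$ uniformly in $\cB_r$. The coefficients $g_{ij}$ with $1\leq i<r$ are independent and uniform in $\F_q$. In particular, $G_0,\ldots,G_d$ are independent. If $Q\in\F_q[X]$ is monic and prime to $X$, then
\begin{equation}\label{eq:divisibility}
 \Pr(Q\mid G_j)\leq q^{1-\deg Q}\qquad\text{for }\deg Q\leq r,
\end{equation}
and this probability is exactly $q^{-\deg Q}$ when $\deg Q<r$.

\begin{proposition}\label{prop:admissible}
A module $\phi\in\cB_r$ is admissible with probability $1-O(r^{-\delta})$.
\end{proposition}

\begin{proof}
Each of the five requirements in \ref{A1} fails with probability at most $q^{-B}=O(r^{-\delta})$.

For \ref{A2}, fix $u$ and $u'$. The required block has length $4B+2$. It occurs at a given position with probability $q^{-(d+1)(4B+2)}\gg r^{-1/2}$. There are $\gg r/\log r$ disjoint positions, so it is absent with probability $O(r^{-1})$. The number of pairs $(u,u')$ is bounded.

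It remains to bound the probability that \ref{A1} holds and \ref{A3} fails. Under \ref{A1} we have $G_d\neq0$, so only divisors of degree at most $r$ occur below.

Let $Z$ be the total degree, with multiplicity, of the irreducible factors of $G_d$ other than $X$ that have degree less than $\sqrt r$. Put $Z=0$ if $G_d=0$. By \eqref{eq:divisibility}, the mean of $Z$ is at most
\[
 \sum_{n<\sqrt r}\sum_{j\geq1}q^nq^{1-jn}\ll\sqrt r.
\]
If \ref{A1} holds and $G_d$ has no irreducible factor of degree at least $\sqrt r$, then $Z\geq r-2B$. By Markov's inequality, this has probability $O(r^{-1/2})$.

We finish by showing that, with high probability, \emph{every} root $\theta$ of $G_d$ of degree $n\geq\sqrt r$ over $\F_q$ satisfies (a), (b) and (c). Fix $n$. By \eqref{eq:divisibility} and independence, the probability that some such root violates (a) is $O(q^n\cdot q^{-2n})$. A violation of (b) or (c) involves a nonzero root $\theta'$, and we distinguish two cases.

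Suppose that $\theta'$ has degree $n'$ and is not conjugate to $\theta$. Either member of the pair $(\theta,\theta')$ determines the other up to $O(rN)$ choices. So there are $O(rNq^{\min(n,n')})$ possible pairs. The product of the two minimal polynomials divides $G_d$ with probability at most $q^{1-n-n'}$. The contribution of a given $(n,n')$ is therefore $O(rNq^{-n})$.

Suppose that $\theta'$ is conjugate to $\theta$, and put $\mu=\theta^N\in\F_{q^n}$. If (b) fails, then $\mu$ lies in a proper subfield of $\F_{q^n}$. If (c) fails, then $\mu^{1+p^i}=1$ for some $i$. Here $i$ matters only modulo $[\F_{q^n}:\F_p]$ and may be replaced by $-i$, so we can assume that $1\leq p^i\leq q^{n/2}$. In either case there are $O(rq^{n/2})$ possible values of $\mu$, and hence $O(rNq^{n/2})$ possible values of $\theta$. The contribution is $O(rNq^{-n/2})$.

Summing over $n$ and $n'$ gives $O(r^3Nq^{-\sqrt r/2})$. This is $O(r^{-1})$, because $\log N\ll(\log r)^2$.
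\end{proof}

\begin{lemma}\label{lem:coprime}
We have
\[
 \Pr(C_\phi=0)=\frac{q^d-q}{q^d-1}+O(q^{-r}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constants}, we have $C_\phi=0$ exactly when $G_1,\ldots,G_d$ are coprime. Since $G_1(0)=1$, a common divisor is prime to $X$ and has degree at most $r$. Let $\mu$ now denote the M\"obius function of $\F_q[X]$. Inclusion--exclusion and \eqref{eq:divisibility} give
\[
 \Pr(C_\phi=0)=\sum_{\substack{Q\text{ monic},\ X\nmid Q\\ \deg Q<r}}\mu(Q)q^{-d\deg Q}+O(q^{(1-d)r}).
\]
Removing the restriction on the degree introduces an error of the same size. The completed sum is
\[
 \prod_{\Pi\neq X}\bigl(1-q^{-d\deg\Pi}\bigr)=\frac{1-q^{1-d}}{1-q^{-d}}=\frac{q^d-q}{q^d-1},
\]
where $\Pi$ runs over monic irreducible polynomials.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $r$ is large. By Proposition~\ref{prop:admissible}, it suffices to treat admissible $\phi$. Part (ii) is then Theorem~\ref{thm:adelic}. In particular, a prime with $C_\phi[\lambda]=0$ is not exceptional. The remaining primes are exceptional by Lemma~\ref{lem:constants}, which proves (i).
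\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, outside a set of probability $O(r^{-\delta})$, the image contains $\SL_r(\widehat A)$ if and only if $C_\phi=0$. The first assertion follows from Lemma~\ref{lem:coprime}.

The determinant of $\widehat\rho_\phi$ is the adelic character of the rank one module $\psi_T=T+(-1)^{r-1}\Delta\tau$; see \cite[Theorem~3.7.1]{Pap}. If $\Delta=1$, then $\psi$ is isomorphic to the Carlitz module over $\Fbar(T)$. The adelic character of the Carlitz module maps the absolute Galois group of $\Fbar(T)$ onto $\widehat A^\times$ \cite{Hayes}. So $\det\widehat\rho_\phi$ is surjective, and the image of $\widehat\rho_\phi$ equals $\GL_r(\widehat A)$ exactly when it contains $\SL_r(\widehat A)$.
\end{proof}

\end{document}
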